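\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{On compositions of finite-to-one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite-to-one maps, simple maps, genus, dimension}
\subjclass[2020]{Primary: 54C10; Secondary: 54F45, 55M30.}

\begin{abstract}
Let $f$ be a closed, at most $k$-to-one surjection of metrizable spaces and let $q\geq 2$. We prove that $f$ is a finite composition of closed, at most $q$-to-one maps if and only if, for every prime $p>q$, the $\Z_p$-space of $p$-tuples of distinct points with a common image has finite genus. These genera determine the least number of factors up to a multiplicative constant depending only on $k$. For $q=2$ this answers, for closed maps, two questions of Krzempek which go back to Borsuk and Molski. If the domain is $n$-dimensional, then $\lceil (n+k-1)/(q-1)\rceil$ factors suffice, and this number is optimal for all $n$ and all $k>q$ exactly when $q+1$ is prime.
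\end{abstract}

\maketitle

\section{Introduction}

K. Borsuk and R. Molski \cite{bm} called a map \emph{simple} if none of its fibers has more than two points, and asked whether every map of compacta with fibers of bounded cardinality is a finite composition of simple maps. K. Sieklucki \cite{si} showed that this is true for finite-dimensional compacta and false in general. We consider the questions which remain, in the form given to them by J. Krzempek \cite{k99}:

\smallskip
(1) Which maps are compositions of simple closed maps?

(2) How many simple maps are needed to represent a given map?
\smallskip

The best earlier results known to us give a sufficient condition and an upper bound. A closed, at most $k$-to-one map of an $n$-dimensional metrizable space is a composition of $(n+1)k-1$ simple closed maps \cite{k99}, and even of $n+k-1$ such maps \cite{k04}.

We make no assumption on dimension, and we allow factors with fibers of any prescribed size $q\geq 2$. For a closed surjection $f\colon X\to Y$, let $\ell_q(f)$ be the least $s$ such that $f$ is a composition of $s$ closed, at most $q$-to-one surjections of metrizable spaces. We put $\ell_q(f)=0$ if $f$ is a homeomorphism and $\ell_q(f)=\infty$ if there is no such $s$. Let $F_j(f)\subset X^j$ be the space of all $j$-tuples of distinct points lying in one fiber of $f$. For a prime $p$, the group $\Z_p$ acts freely on $F_p(f)$ by cyclic shifts. We denote the genus of this action by $\gamma_p(f)$ (the definition is recalled below) and set
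$$\Gamma_q(f)=\sup\{\gamma_p(f): p \text{ is a prime and } p>q\}.$$

\begin{thm}\label{main}
For every $k$ there is a constant $C_k$ such that
$$\frac1k\,\Gamma_q(f)\leq \ell_q(f)\leq C_k\bigl(1+\Gamma_q(f)\bigr)$$
for every $q\geq 2$ and every closed, at most $k$-to-one surjection $f$ of metrizable spaces. In particular, $f$ is a finite composition of closed, at most $q$-to-one maps if and only if $\gamma_p(f)<\infty$ for all primes $p$ with $q<p\leq k$.
\end{thm}

The fibers of a finite composition of simple maps have bounded cardinality. So the case $q=2$ is a complete answer to question (1), and it answers question (2) up to a factor depending only on $k$. None of the primes can be left out of the criterion, as we show at the end of Section 3. For larger $q$ the theorem has the following consequence.

\begin{cor}\label{primes}
For integers $2\leq q<k$ the following are equivalent:
\begin{itemize}
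\item[(a)] there is no prime $p$ with $q<p\leq k$;
\item[(b)] $\ell_q(f)\leq C_k$ for every closed, at most $k$-to-one surjection $f$ of metrizable spaces;
\item[(c)] $\ell_q(f)<\infty$ for every at most $k$-to-one surjection $f$ of compacta.
\end{itemize}
\end{cor}

For example, every closed, at most $4$-to-one map is a composition of a bounded number of closed, at most $3$-to-one maps, whatever the dimension of its domain. The same holds with $10$ and $7$ in place of $4$ and $3$, but not with $5$ and $4$. Primes also govern the extremal form of question (2) in finite dimensions.

\begin{thm}\label{sharp}
Let $2\leq q<k$ and $n\geq 0$. If $f\colon X\to Y$ is a closed, at most $k$-to-one surjection of metrizable spaces and $\dim X\leq n$, then
$$\ell_q(f)\leq\Bigl\lceil\frac{n+k-1}{q-1}\Bigr\rceil .$$
If $q+1$ is prime, then equality holds for some such map between $n$-dimensional compacta.
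\end{thm}

For $q=2$ the inequality is Krzempek's theorem \cite{k04}, and Theorem \ref{sharp} shows that his bound cannot be lowered for any $n\geq0$ and $k\geq 3$. If $q+1$ is composite, then by Corollary \ref{primes} equality is impossible for $k=q+1$ and large $n$. We do not determine the extremal value in that case, we make no attempt to optimize $C_k$, and we do not treat the variants of question (1) for open maps.

One ingredient of the proof of Theorem \ref{main} is a result of I. Leary and B. Nucinkis \cite[Corollary 3.2]{ln}: \emph{for every finite group $G$ there is a finite-dimensional contractible $G$-CW-complex all of whose stabilizers have prime power order}. Actions of this kind originate with Conner and Floyd \cite{cf}; for the related failure of Borsuk--Ulam theorems, see \cite{ba}. The other ingredient is a way of applying this result to maps which are not open and whose fibers may contain arbitrarily close points.

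Recall that the \emph{genus} of a free $\Z_p$-space $Z$ \cite{sc} is the least number of invariant open sets which cover $Z$ and each of which admits an equivariant map into the discrete space $\Z_p$. It is $0$ if $Z=\emptyset$ and $\infty$ if there is no finite cover of this kind. If $Z$ maps equivariantly into $Z'$, then the genus of $Z$ does not exceed that of $Z'$. The join $E_n$ of $n+1$ copies of $\Z_p$ is an $n$-dimensional compact polyhedron, and its genus is $n+1$ by the Borsuk--Ulam theorem for $\Z_p$ (see \cite[Section 6.2]{ma}). The formula $x\mapsto(tx)_{t\in\Z_p}$ defines an equivariant map, so
\begin{equation}\label{bu}
\gamma_p(\varphi_n)\geq n+1\quad\text{for the orbit map }\varphi_n\colon E_n\to E_n/\Z_p .
\end{equation}

Sections 2 and 3 contain the proofs of the two estimates in Theorem \ref{main}, and Corollary \ref{primes} is derived at the end of Section 3. Theorem \ref{sharp} is proved in Sections 4 and 5.

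From now on maps are continuous, spaces other than CW-complexes are metrizable, finite sets are discrete, and $k$-to-one means at most $k$-to-one. We write $[k]=\{1,\dots,k\}$, and $d$ is a fixed metric on $X$. A closed map $f$ with finite fibers is perfect. We often use that for such a map a sequence $(x_i)$ has a convergent subsequence whenever $(f(x_i))$ converges.

\section{Proof of Theorem \ref{main} - the lower estimate}

Let $f\colon X\to Y$ be a closed $k$-to-one surjection, $\Delta$ the diagonal of $X\times X$, and $R_f=\{(x,x'):f(x)=f(x')\}$. By an \emph{$f$-relation} we mean an equivalence relation $R\subset R_f$ on $X$ which is closed in $X\times X$. A \emph{$q$-chain of length $s$} for $f$ is a sequence of $f$-relations
$$\Delta=R_0\subset R_1\subset\dots\subset R_s=R_f$$
such that each class of $R_i$ is the union of at most $q$ classes of $R_{i-1}$.

\begin{lem}\label{chains}
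If $R$ is an $f$-relation, then $X/R$ is metrizable and the natural maps $X\to X/R\to Y$ are closed. Consequently, $\ell_q(f)\leq s$ if and only if $f$ has a $q$-chain of length $s$.
\end{lem}

\begin{proof}
Let $A\subset X$ be closed, $(x_i,a_i)\in R$, $a_i\in A$ and $x_i\to x$. Since $f(a_i)\to f(x)$, a subsequence of $(a_i)$ converges to some $a\in A$, and $(x,a)\in R$. Thus the saturation of $A$ is closed. Hence the quotient map $g\colon X\to X/R$ is perfect and $X/R$ is metrizable \cite[Theorem 4.4.15]{gt}. The image in $Y$ of a closed set $H\subset X/R$ is the closed set $f(g^{-1}(H))$.

In the same way, a $q$-chain yields closed $q$-to-one surjections $X/R_{i-1}\to X/R_i$ whose composition is $f$. Conversely, a factorization $f=f_s\circ\dots\circ f_1$ yields the chain $R_i=R_{f_i\circ\dots\circ f_1}$.
\end{proof}

The next standard lemma shows that the sets in the definition of genus need not be open.

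\begin{lem}\label{ext}
Let a finite group $G$ act on a space $Z$ and on a finite set $S$. Every equivariant map $u\colon A\to S$ of an invariant subset $A\subset Z$ extends to an equivariant map of an invariant open neighborhood of $A$.
\end{lem}

\begin{proof}
Take an invariant metric $\rho$ on $Z$, with $\rho(z,\emptyset)=\infty$, and put
$$O_s=\{z\in Z:\rho(z,u^{-1}(s))<\rho(z,A\setminus u^{-1}(s))\},\qquad s\in S.$$
These sets are open and pairwise disjoint, $u^{-1}(s)\subset O_s$, and $gO_s=O_{gs}$. Let the extension take the value $s$ on $O_s$.
\end{proof}

\begin{pro}\label{lower}
Let $p>q$ be a prime and $R_0,\dots,R_s$ a $q$-chain for $f$ with $s\geq 2$. Suppose that every fiber of $f$ contains at most $r$ classes of $R_{s-1}$, where $1\leq r\leq q$. Then
$$\gamma_p(f)\leq (s-2)(p-2)+r-1.$$
\end{pro}

\begin{proof}
For $z=(x_t)_{t\in\Z_p}\in F_p(f)$, let $\pi_i(z)$ be the partition of $\Z_p$ in which $t$ and $t'$ share a block when $(x_t,x_{t'})\in R_i$. Then $\pi_0(z)$ consists of singletons and $\pi_s(z)$ has one block. Let $i$ be the first index for which $\pi_i(z)\neq\pi_0(z)$. The blocks of $\pi_i(z)$ have at most $q<p$ elements. So $i\leq s-1$, and the number of blocks is between $2$ and $p-1$. Therefore $F_p(f)$ is covered by the invariant sets
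$$Z_{i,b}=\{z:\pi_i(z)\text{ has exactly $b$ blocks}\},$$
where either $1\leq i\leq s-2$ and $2\leq b\leq p-1$, or $i=s-1$ and $2\leq b\leq r$. There are $(s-2)(p-2)+r-1$ of them.

Since $R_i$ is closed, $\pi_i(z')$ refines $\pi_i(z)$ for all $z'$ near $z$. Hence the equivariant function $\pi_i$ is locally constant on $Z_{i,b}$. A shift-invariant partition of $\Z_p$ consists of the cosets of a subgroup, so it has $1$ or $p$ blocks. Thus $\Z_p$ acts freely on the finite set of partitions with $b$ blocks, and this set maps equivariantly into $\Z_p$. It remains to apply Lemma \ref{ext}.
\end{proof}

If $\ell_q(f)\leq 1$ or $p>k$, then $F_p(f)=\emptyset$ for $p>q$. In the remaining case, with $\ell_q(f)$ finite, Proposition \ref{lower} with $r=q\leq p-1$ gives $\gamma_p(f)\leq(\ell_q(f)-1)(p-2)\leq k\,\ell_q(f)$. This is the first inequality of Theorem \ref{main}.

\section{Proof of Theorem \ref{main} - the upper estimate}

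The second inequality is obtained by induction on $k$ from the following proposition.

\begin{pro}\label{step}
For every $k\geq3$ there is a constant $c_k$ with the following property. Let $2\leq q<k$ and let $f\colon X\to Y$ be a closed $k$-to-one surjection with $\Gamma=\Gamma_q(f)<\infty$. Then $f=f'\circ h$, where $h\colon X\to X'$ and $f'\colon X'\to Y$ are closed surjections, $f'$ is $(k-1)$-to-one, and
$$\ell_q(h)\leq kc_k(1+\Gamma),\qquad \Gamma_q(f')\leq\Gamma+kc_k(1+\Gamma).$$
\end{pro}

\begin{proof}
Let $G$ be the symmetric group of $[k]$ and $Z=F_k(f)$. We may assume that $Z\neq\emptyset$. We regard the points of $Z$ as injections $z\colon[k]\to X$, on which $G$ acts freely by $gz=z\circ g^{-1}$. The orbit space $B=Z/G$ is metrizable and $Z\to B$ is a covering. For $A\subset B$ we write $Z|A$ for the preimage of $A$ in $Z$.

As a set, $B$ is identified with $\{y\in Y:|f^{-1}(y)|=k\}$, but its topology may be strictly finer than the one inherited from $Y$. For $b\in B$, let $\sigma(b)$ be the least distance between distinct points of $f^{-1}(b)$. This is a continuous function on $B$, and it allows us to compare the two topologies.

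\begin{lem}\label{top}
If points $b_i\in B$ converge in $Y$ to $y$ and $\inf_i\sigma(b_i)>0$, then $y\in B$ and $b_i\to y$ in $B$.
\end{lem}

\begin{proof}
Choose $z_i\in Z$ over $b_i$. Since $f$ is perfect, every subsequence of $(z_i)$ has a further subsequence which converges in $X^k$. The limit consists of $k$ distinct points of $f^{-1}(y)$, so it is a point of $Z$ over $y$.
\end{proof}

For each prime $r\leq q$ fix a Sylow $r$-subgroup $P_r$ of $G$, and let $\cS$ be the disjoint union of the $G$-sets $G/P_r$. Call a subgroup of $G$ \emph{small} if its order is a power of a prime $r\leq q$. All stabilizers of $\cS$ are small, and every small subgroup fixes a point of $\cS$. Hence every $G$-set with small stabilizers maps equivariantly into $\cS$.

\begin{lem}\label{cover}
There are a constant $c_k$, depending only on $k$, a closed cover $A_1,\dots,A_N$ of $B$ with $N\leq c_k(1+\Gamma)$, and equivariant maps $u_a\colon Z|A_a\to\cS$, $1\leq a\leq N$.
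\end{lem}

\begin{proof}
By \cite[Corollary 3.2]{ln}, we can fix a finite-dimensional contractible $G$-CW-complex $K$, depending only on $k$, whose stabilizers have prime power order. The bundle $Z\times_GK\to B$ has a contractible fiber and a paracompact base, so it has a section \cite{do}. Equivalently, there is an equivariant map $Z\to K$. Let $e(z)$ be the open cell containing the image of $z$. Then $e(gz)=ge(z)$, and the stabilizer of $e(z)$ has prime power order. Since the open $j$-cells are open in the $j$-skeleton, $e$ is locally constant on each set $\{z:\dim e(z)=j\}$.

Next we exclude the large primes. Let $\mathcal C$ be the set of all elements of $G$ whose order is a prime greater than $q$. Suppose $c\in\mathcal C$ has order $p$, and choose $j\in[k]$ with $c(j)\neq j$. The map $Z\to F_p(f)$, $z\mapsto(z(c^t(j)))_{t\in\Z_p}$, transforms the action of $c$ into a nontrivial shift. So the genus of $Z$ with respect to the group generated by $c$ is at most $\Gamma$. Shrinking the corresponding open cover of the orbit space to a closed one, we find closed sets $V_{c,i}\subset Z$, $1\leq i\leq\Gamma$, such that
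$$Z=\bigcup_{i,t}c^tV_{c,i}\qquad\text{and}\qquad V_{c,i}\cap cV_{c,i}=\emptyset .$$
Let $G$ act on $\Omega=G\times\mathcal C\times[\Gamma]$ by left multiplication in the first factor, and define
$$\tau(z)=\{(g,c,i)\in\Omega:z\in gV_{c,i}\}.$$
Then $\tau(gz)=g\tau(z)$. No $c\in\mathcal C$ fixes $\tau(z)$. Indeed, $\tau(z)$ contains some triple $(c^t,c,i)$, and then it cannot contain $(c^{t+1},c,i)$. Moreover, $\tau(z')\subset\tau(z)$ for all $z'$ near $z$, so $\tau$ is locally constant on each set where $|\tau(z)|$ is constant.

It follows that the $G$-set of all pairs $(e(z),\tau(z))$, $z\in Z$, has small stabilizers, and therefore maps equivariantly into $\cS$. The resulting equivariant function $Z\to\cS$ is continuous on each of the invariant sets where both $\dim e(z)$ and $|\tau(z)|$ are constant. The number of these sets is at most $c_k(1+\Gamma)$ with $c_k=(k!)^2(1+\dim K)$. We extend the maps by Lemma \ref{ext} and shrink the resulting open cover of $B$ to a closed one.
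\end{proof}

\begin{lem}\label{tree}
For every small subgroup $H\subset G$ there are $H$-invariant partitions $\pi_0,\dots,\pi_k$ of $[k]$ such that $\pi_0$ consists of singletons, $\pi_k$ has one block, and every block of $\pi_t$ is the union of at most $q$ blocks of $\pi_{t-1}$.
\end{lem}

\begin{proof}
Let $|H|$ be a power of the prime $r\leq q$, and suppose $\pi_{t-1}$ has been constructed. If it has one block, put $\pi_t=\pi_{t-1}$. Otherwise consider the group $\overline H$ of permutations of its blocks induced by $H$. If $\overline H$ is trivial, unite any two blocks. If not, $\overline H$ has a central subgroup of order $r$, and we unite the blocks in each orbit of this subgroup. In both cases the new partition is $H$-invariant and has fewer blocks.
\end{proof}

We apply Lemma \ref{tree} to the stabilizer of one point in each orbit of $\cS$ and translate the result by $G$. This gives partitions $\pi_t(s)$, $s\in\cS$, with $\pi_t(gs)=g\pi_t(s)$. If $z\in Z$ lies over $b\in A_a$, then $z$ carries $\pi_t(u_a(z))$ to a partition of $f^{-1}(b)$ which does not depend on the choice of $z$. Let $P_{a,t}(b)$ be the corresponding equivalence relation on $f^{-1}(b)$.

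These relations need not combine into closed subsets of $X\times X$. To correct this, we use them only to identify points whose distance is comparable with $\sigma(b)$. For $b\in B$, let $R(b)$ be the equivalence relation on $f^{-1}(b)$ generated by the pairs at distance exactly $\sigma(b)$. It has at most $k-1$ classes, and
\begin{equation}\label{diam}
\text{every class of $R(b)$ has diameter at most }k\sigma(b).
\end{equation}
For $1\leq a\leq N$ and $0\leq t\leq k$ put
$$Q_{a,t}=\Delta\cup\bigcup_{b\in A_a}\bigl(R(b)\cap P_{a,t}(b)\bigr).$$

\begin{lem}\label{closed}
Each $Q_{a,t}$ is closed in $X\times X$.
\end{lem}

\begin{proof}
Let $(x_i,x_i')\in R(b_i)\cap P_{a,t}(b_i)$, where $b_i\in A_a$, and let $(x_i,x_i')\to(x,x')$ with $x\neq x'$. By \eqref{diam}, $\inf_i\sigma(b_i)>0$. By Lemma \ref{top}, $b=f(x)$ belongs to $B$ and $b_i\to b$ in $B$, so $b\in A_a$. Choose points $z_i\to z$ of $Z$ over $b_i$ and $b$.

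After passing to a subsequence, we may assume that $u_a(z_i)=u_a(z)$ and that there are indices $j_0,\dots,j_m\in[k]$, independent of $i$, with
$$x_i=z_i(j_0),\quad x_i'=z_i(j_m),\quad d\bigl(z_i(j_{l-1}),z_i(j_l)\bigr)=\sigma(b_i)\quad(1\leq l\leq m).$$
In the limit these equalities give $(x,x')\in R(b)$. Since $j_0$ and $j_m$ lie in one block of $\pi_t(u_a(z))$, we also have $(x,x')\in P_{a,t}(b)$.
\end{proof}

Consider the closed sets
$$R_{a,t}=Q_{1,k}\cup\dots\cup Q_{a-1,k}\cup Q_{a,t}.$$
On the fiber over $b\in A_1\cup\dots\cup A_{a-1}$ the relation $R_{a,t}$ equals $R(b)$. Over the remaining points $b\in A_a$ it equals $R(b)\cap P_{a,t}(b)$, and on all other fibers it is the identity. So $R_{a,t}$ is an $f$-relation, and each of its classes is the union of at most $q$ classes of $R_{a,t-1}$. Furthermore,
$$R_{1,0}=\Delta,\qquad R_{a,k}=R_{a+1,0},\qquad R_{N,k}=R:=\Delta\cup\bigcup_{b\in B}R(b).$$
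Let $X'=X/R$, and let $h\colon X\to X'$ and $f'\colon X'\to Y$ be the natural maps. By Lemma \ref{chains} they are closed and $\ell_q(h)\leq kN$. The map $f'$ is $(k-1)$-to-one. The next lemma completes the proof of the proposition.

\begin{lem}\label{genus}
$\gamma_p(f')\leq\Gamma+kN$ for every prime $p>q$.
\end{lem}

\begin{proof}
For $w=(w_t)_{t\in\Z_p}\in F_p(f')$ put $C_t(w)=h^{-1}(w_t)$ and $\Pi(w)=\prod_tC_t(w)$. The set $\Pi(w)$ is contained in $F_p(f)$ and is a fiber of the perfect map $h^p\colon X^p\to(X')^p$.

Cover $F_p(f)$ by invariant open sets $O_i$, $1\leq i\leq\Gamma$, with equivariant maps $v_i\colon O_i\to\Z_p$. Since $h^p$ is closed, the sets
$$W_{i,t}=\{w\in F_p(f'):\Pi(w)\subset v_i^{-1}(t)\},\qquad t\in\Z_p,$$
are open in $F_p(f')$. For fixed $i$ they are disjoint and are permuted cyclically, so their union $W_i$ maps equivariantly into $\Z_p$. By Lemma \ref{ext}, it suffices to cover the invariant set $M=F_p(f')\setminus\bigcup_iW_i$ by $kN$ invariant sets with the same property.

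If $\Pi(w)$ is a single point, then $w\notin M$. Hence every $w\in M$ lies over a point $\beta(w)\in B$. We claim that $\beta\colon M\to B$ is continuous. Let $w^j\to w$ in $M$. Then $\beta(w^j)\to\beta(w)$ in $Y$, and by Lemma \ref{top} we need only show that $\inf_j\sigma(\beta(w^j))>0$. Otherwise, by \eqref{diam}, the diameters of $\Pi(w^j)$ tend to $0$ along a subsequence. As $h^p$ is perfect, along a further subsequence these sets converge to a point of $\Pi(w)$. That point belongs to one of the open sets $v_i^{-1}(t)$. Then $w^j\in W_{i,t}$ for some $j$, contrary to $w^j\in M$. This proves the claim.

The set $M$ is covered by the $kN$ invariant sets
$$M_{a,m}=\Bigl\{w\in M:\beta(w)\in A_a,\ \sum_t|C_t(w)|=m\Bigr\},\qquad a\in[N],\ m\in[k].$$
Let $\mathcal J$ be the set of all tuples $(J_t)_{t\in\Z_p}$ of pairwise disjoint nonempty subsets of $[k]$, and let $T=(\cS\times\mathcal J)/G$, where $G$ acts diagonally. Shifting the index $t$ defines an action of $\Z_p$ on the finite set $T$. This action is free. Indeed, a fixed point would give $s\in\cS$, $(J_t)\in\mathcal J$ and $g\in G$ with $gs=s$ and $gJ_t=J_{t+1}$ for all $t$. The order of $g$ would then be divisible by $p$, although the stabilizer of $s$ is small. So $T$ maps equivariantly into $\Z_p$.

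For $w\in M_{a,m}$ choose $z\in Z$ over $\beta(w)$, and let $\theta(w)\in T$ be the orbit of
$$\bigl(u_a(z),\ (z^{-1}(C_t(w)))_{t\in\Z_p}\bigr).$$
The function $\theta$ is well defined and $\Z_p$-equivariant. To see that it is continuous, let $w^j\to w$ in $M_{a,m}$. By the claim we can choose $z^j\to z$ over $\beta(w^j)$ and $\beta(w)$, and then $u_a(z^j)=u_a(z)$ for large $j$. If $l\in[k]$ and $h(z^j(l))=w^j_t$ for infinitely many $j$, then $h(z(l))=w_t$. Thus, for large $j$,
$$(z^j)^{-1}(C_t(w^j))\subset z^{-1}(C_t(w))\quad\text{for all }t .$$
The cardinalities on both sides add up to $m$, so these inclusions are equalities and $\theta(w^j)=\theta(w)$.
\end{proof}

Since $N\leq c_k(1+\Gamma)$, Proposition \ref{step} is proved.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Put $C_1=C_2=1$ and $C_k=kc_k+(1+kc_k)C_{k-1}$. If $k\leq q$, then $\ell_q(f)\leq 1$. If $k>q$ and $\Gamma=\Gamma_q(f)$ is finite, then Proposition \ref{step} and the inductive hypothesis give
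$$\ell_q(f)\leq\ell_q(h)+\ell_q(f')\leq kc_k(1+\Gamma)+C_{k-1}(1+kc_k)(1+\Gamma)=C_k(1+\Gamma).$$

\begin{proof}[Proof of Corollary \ref{primes}]
Under (a), $\Gamma_q(f)=0$ for every $k$-to-one map $f$, which gives (b). Clearly (b) implies (c). Suppose that $p$ is a prime with $q<p\leq k$. Let $X$ be the one-point compactification of the disjoint union of the $\Z_p$-spaces $E_n$, $n\geq0$, and let $f\colon X\to X/\Z_p$ be the orbit map. By \eqref{bu}, $\gamma_p(f)=\infty$. Hence $\ell_q(f)=\infty$, and (c) fails.
\end{proof}

For the last map we have $\gamma_r(f)\leq1$ for every prime $r\neq p$. Indeed, a point of $F_r(f)$ has the form $(t_1x,\dots,t_rx)$ with distinct $t_j\in\Z_p$. The class of $(t_1,\dots,t_r)$ modulo translations depends continuously on this point, and $\Z_r$ acts freely on the set of such classes. So no prime can be omitted from the criterion in Theorem \ref{main}.

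\section{Proof of Theorem \ref{sharp} - the inequality}

We use the sum, addition, decomposition and separation theorems for metrizable spaces \cite[Section 4.1]{en} and the two Hurewicz theorems \cite[Section 4.3]{en}. The latter imply that $\dim A\leq\dim A'\leq\dim A+j-1$ for every closed $j$-to-one surjection $A\to A'$. A negative upper bound for the dimension of a set means that the set is empty.

Let $f\colon X\to Y$ be a closed $k$-to-one surjection. For an $f$-relation $R$ and $y\in Y$, let $\varepsilon_R(y)$ be the number of points of $f^{-1}(y)$ minus the number of $R$-classes in $f^{-1}(y)$. Given an integer $D$, we say that $R$ has \emph{rank at most $D$ over $Y$} if, for every $j\geq1$, the set $\{y:\varepsilon_R(y)\geq j\}$ is contained in an $F_\sigma$-subset of $Y$ of dimension at most $D-j$. The inequality of Theorem \ref{sharp} follows from the next lemma and Proposition \ref{rank}.

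\begin{lem}\label{initial}
If $\dim X\leq n$, then $R_f$ has rank at most $n+k-1$ over $Y$.
\end{lem}

\begin{proof}
Let $1\leq j\leq k-1$, and let $\mathcal N$ consist of the closures of the members of a $\sigma$-locally finite base of $X$. The set $\{y:|f^{-1}(y)|\geq j+1\}$ is the union of the closed sets $L=f(A_0)\cap\dots\cap f(A_j)$, where $A_0,\dots,A_j\in\mathcal N$ are pairwise disjoint. These sets form a $\sigma$-locally finite family, because perfect maps preserve local finiteness. The restriction of $f$ to $A_0\cap f^{-1}(L)$ is a closed $(k-j)$-to-one map onto $L$, so $\dim L\leq n+k-j-1$. The sum theorem completes the proof.
\end{proof}

\begin{pro}\label{rank}
If $R_f$ has rank at most $D$ over $Y$, then $\ell_q(f)\leq\max\{0,\lceil D/(q-1)\rceil\}$.
\end{pro}

\begin{proof}
We borrow a notion from cluster analysis. A subset $C$ of a fiber $f^{-1}(y)$, possibly empty, is a \emph{cluster} if $d(x,x')<d(x,x'')$ whenever $x,x'\in C$ and $x''\in f^{-1}(y)\setminus C$. Any two clusters $C,C'$ of one fiber are disjoint or nested, since points $x\in C\cap C'$, $x'\in C\setminus C'$ and $x''\in C'\setminus C$ would satisfy $d(x,x')<d(x,x'')<d(x,x')$. Consequently, $i$ clusters divide a fiber into at most $i+1$ parts.

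In the next lemma Urysohn's decomposition with $F_\sigma$-sets is used to exchange one unit of dimension for one unit of multiplicity. This device appears in \cite[Theorem 5]{bfm} and in \cite[Section 2]{tv}.

\begin{lem}\label{cut}
Let $R$ be an $f$-relation of rank at most $D$ over $Y$. Then there is an $f$-relation $R'\subset R$ of rank at most $D-1$ over $Y$ which, on each fiber, is obtained from $R$ by separating one cluster from its complement.
\end{lem}

\begin{proof}
Choose $F_\sigma$-sets $M_j\supset\{y:\varepsilon_R(y)\geq j\}$ with $\dim M_j\leq D-j$. A space of dimension at most $m$, where $m\geq1$, is the union of an $F_\sigma$-set of dimension at most $m-1$ and a set of dimension at most $0$. Repeated use of this fact and the addition theorem give $F_\sigma$-sets $N_j\subset M_j$ with $\dim N_j\leq0$ and $\dim(M_j\setminus N_j)\leq D-j-1$.

The union of all $N_j$ has dimension at most $0$. By the separation theorem, $Y$ has a $\sigma$-locally finite base $\mathcal W$ whose members have boundaries disjoint from this union. Then $S=\bigcup\{\partial W:W\in\mathcal W\}$ is an $F_\sigma$-set, and
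\begin{equation}\label{drop}
\dim(M_j\cap S)\leq D-j-1\quad\text{for all }j\geq 1.
\end{equation}

Let $\mathcal U$ be a $\sigma$-locally finite base of $X$. Call a pair $(W,U)\in\mathcal W\times\mathcal U$ \emph{admissible} if $f^{-1}(W)\cap\partial U=\emptyset$ and $U\cap f^{-1}(y)$ is a cluster for each $y\in W$. For such a pair, let $T(W,U)$ be the set of all $y\in W$ such that some $R$-class in $f^{-1}(y)$ meets both $U$ and $X\setminus U$. This set is closed in $W$, because $f$ is perfect, $R$ is closed, and $U\cap f^{-1}(W)$ is open and closed in $f^{-1}(W)$.

Every $y$ with $\varepsilon_R(y)\geq1$ belongs to some $T(W,U)$. To see this, let $\delta$ be the least distance between distinct points of $f^{-1}(y)$, and take $x\in f^{-1}(y)$ whose $R$-class is not a singleton. Choose $U\in\mathcal U$ containing $x$ and contained in the open $\delta/5$-ball about $x$. Let $V$ be the open $\delta/5$-neighborhood of $f^{-1}(y)\setminus\{x\}$. Since $f$ is closed, $y$ has a neighborhood $W\in\mathcal W$ with $f^{-1}(W)\subset U\cup V$. The pair $(W,U)$ is admissible and $y\in T(W,U)$.

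Write $\mathcal W$ and $\mathcal U$ as increasing unions of locally finite families $\mathcal W_m$ and $\mathcal U_m$. Well-order the admissible pairs $(W_\alpha,U_\alpha)$ so that, for every $m$, those in $\mathcal W_m\times\mathcal U_m$ form an initial segment. Put $T_\alpha=T(W_\alpha,U_\alpha)$. Since $T_\alpha\subset W_\alpha\cap f(U_\alpha)$, each family $\{T_\beta:\beta<\alpha\}$ is locally finite. Hence the sets
$$W'_\alpha=W_\alpha\setminus\bigcup_{\beta<\alpha}\overline{T_\beta}$$
are open. We obtain $R'$ by removing from $R$ all pairs $(x,x')$ such that, for some $\alpha$, $f(x)\in W'_\alpha$ and exactly one of $x,x'$ belongs to $U_\alpha$. The removed set is open in $R$, so $R'$ is closed. The index $\alpha$ removes a pair from the fiber over $y$ exactly when $y\in T_\alpha\cap W'_\alpha$, and this happens for at most one $\alpha$. Thus $R'$ is an $f$-relation of the required form.

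Suppose that $\varepsilon_R(y)\geq1$ and $y\notin S$, and let $\alpha$ be the first index with $y\in\overline{T_\alpha}$. Then $y\in\overline{W_\alpha}\setminus\partial W_\alpha=W_\alpha$. So $y\in T_\alpha\cap W'_\alpha$, and $\varepsilon_{R'}(y)<\varepsilon_R(y)$. Therefore
$$\{y:\varepsilon_{R'}(y)\geq j\}\subset M_{j+1}\cup(M_j\cap S).$$
By \eqref{drop} and the sum theorem, the right side is an $F_\sigma$-set of dimension at most $D-1-j$.
\end{proof}

We prove Proposition \ref{rank} by induction on $D$. If $D\leq0$, then $f$ is one-to-one, hence a homeomorphism. Let $D\geq1$. Starting with $R_f$ and applying Lemma \ref{cut} $q-1$ times, we obtain an $f$-relation $R$ of rank at most $D-q+1$ over $Y$. Each fiber has been divided by $q-1$ clusters, so it contains at most $q$ classes of $R$. Thus $f=f'\circ h$, where $h\colon X\to X/R$ is the quotient map and $f'\colon X/R\to Y$ is closed and $q$-to-one.

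Let $M_j\supset\{y:\varepsilon_R(y)\geq j\}$ be $F_\sigma$-sets with $\dim M_j\leq D-q+1-j$. If $|h^{-1}(v)|\geq j+1$, then $v\in(f')^{-1}(M_j)$. This is an $F_\sigma$-set, and its dimension is at most $\dim M_j$. So $R_h$ has rank at most $D-q+1$ over $X/R$. The inductive hypothesis applies to $h$, and $\ell_q(f)\leq\ell_q(h)+1\leq\lceil D/(q-1)\rceil$.
\end{proof}

\section{Proof of Theorem \ref{sharp} - the examples}

In this section $p=q+1$ is a prime and $n\geq0$ is fixed. The \emph{cost} of a $q$-chain $R_0,\dots,R_s$ with $s\geq1$ is the number
$$(s-1)(q-1)+r-1,$$
where $r$ is the largest number of $R_{s-1}$-classes in one fiber. Since $r\leq q$, the cost is at most $s(q-1)$. So the following proposition, together with Lemma \ref{chains}, finishes the proof of Theorem \ref{sharp}.

\begin{pro}
For every $k\geq p$ there is a $k$-to-one surjection between $n$-dimensional compacta all of whose $q$-chains have cost at least $n+k-1$.
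\end{pro}

\begin{proof}
For $k=p$ take the orbit map $\varphi_n\colon E_n\to E_n/\Z_p$. Its fibers have more than $q$ points, so each of its $q$-chains has length $s\geq2$. By \eqref{bu} and Proposition \ref{lower},
$$n+1\leq(s-2)(q-1)+r-1.$$
Hence the cost is at least $n+q=n+p-1$.

Suppose that $f\colon X\to Y$ has the required properties for some $k\geq p$. Choose a sequence of pairs $(x_i,x_i')\in R_f$ which visits every nonempty open subset of $R_f$ infinitely often. Let $X_i$ and $Y_i$, $i\geq1$, be disjoint copies of $X$ and $Y$. Let $L$ and $L'$ be the one-point compactifications of the topological sums $\bigsqcup_i(X_i\sqcup Y_i)$ and $\bigsqcup_iY_i$. Define $\psi\colon L\to L'$ as a copy of $f$ on each $X_i$ and as the identity on each $Y_i$, with $\psi(\infty)=\infty$. The set
$$X^+=(X\times\{\infty\})\cup\bigcup_i(\{x_i\}\times X_i)\cup\bigcup_i(\{x_i'\}\times Y_i)$$
is closed in $X\times L$. Let $f^+$ be the restriction of $f\times\psi$ to $X^+$, and let $Y^+=f^+(X^+)$. By the sum theorem, $X^+$ and $Y^+$ are $n$-dimensional compacta.

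On $X\times\{\infty\}$ and on each $\{x_i\}\times X_i$ the map $f^+$ is a copy of $f$. A fiber of $f^+$ over a point of $\{f(x_i)\}\times Y_i$ consists of a fiber of the $i$-th copy and one point of $\{x_i'\}\times Y_i$. In particular, $f^+$ is $(k+1)$-to-one.

Assume that $f^+$ has a $q$-chain $R_0,\dots,R_s$ of cost $\kappa\leq n+k-1$. If $R_{s-1}=R_s$, deleting the last term does not increase the cost. So we may assume that the number $r$ in the definition of cost is at least $2$.

The restriction of the chain to $X\times\{\infty\}$ is a $q$-chain for $f$ of cost at most $\kappa$. By the choice of $f$, its cost is exactly $\kappa=n+k-1$. Hence some fiber in $X\times\{\infty\}$ contains $r\geq2$ classes of $R_{s-1}$. Since $R_{s-1}$ is closed, there are $(x,x')\in R_f$ and neighborhoods $O$ and $O'$ of $(x,\infty)$ and $(x',\infty)$ in $X^+$ such that $(O\times O')\cap R_{s-1}=\emptyset$.

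For some $i$ we have $\{x_i\}\times X_i\subset O$ and $\{x_i'\}\times Y_i\subset O'$. In every fiber over $\{f(x_i)\}\times Y_i$, the point of $\{x_i'\}\times Y_i$ then forms a class of $R_{s-1}$ by itself, and at most $r-1$ classes remain for the other points. So the restriction of the chain to $\{x_i\}\times X_i$ is a $q$-chain for a copy of $f$ whose cost is at most $\kappa-1<n+k-1$. This contradicts the choice of $f$. Therefore every $q$-chain for $f^+$ has cost at least $n+k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} T. Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology \textbf{31} (1992), 533--543.

\bibitem{bfm} S. Bogatyi, V. Fedorchuk and J. van Mill, \emph{On mappings of compact spaces into Cartesian spaces}, Topology Appl. \textbf{107} (2000), 13--24.

\bibitem{bm} K. Borsuk and R. Molski, \emph{On a class of continuous mappings}, Fund. Math. \textbf{45} (1958), 84--98.

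\bibitem{cf} P. E. Conner and E. E. Floyd, \emph{On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. \textbf{10} (1959), 354--360.

\bibitem{do} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. \textbf{78} (1963), 223--255.

\bibitem{gt} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{en} R. Engelking, \emph{Theory of Dimensions: Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{k99} J. Krzempek, \emph{Compositions of simple maps}, Fund. Math. \textbf{162} (1999), 149--162.

\bibitem{k04} J. Krzempek, \emph{Finite-to-one maps and dimension}, Fund. Math. \textbf{182} (2004), 95--106.

\bibitem{ln} I. J. Leary and B. E. A. Nucinkis, \emph{On groups acting on contractible spaces with stabilizers of prime power order}, J. Group Theory \textbf{13} (2010), 769--777; arXiv:0903.1189.

\bibitem{ma} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

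\bibitem{sc} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{si} K. Sieklucki, \emph{On superposition of simple mappings}, Fund. Math. \textbf{48} (1960), 217--228.

\bibitem{tv} H. M. Tuncali and V. Valov, \emph{On finite-to-one maps}, Canad. Math. Bull. \textbf{48} (2005), 614--621.

\end{thebibliography}

\end{document}
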